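\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\lon}{\longrightarrow}
\newcommand{\bu}{\bullet}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\Grav}{\mathcal{G}rav}
\newcommand{\ChG}{\mathcal{C}h\mathcal{G}rav}
\newcommand{\twR}{\mathsf{tw}\mathcal{RG}ra}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\LoB}{\mathcal{L}\mathit{ieb}^\diamond}
\newcommand{\HoLoB}{\mathcal{H}\mathit{olieb}^\diamond}
\newcommand{\HL}{\bar{H}_\bullet^{S^1}(LM)}
\newcommand{\sip}{\smallskip}

\begin{document}
\sloppy

\title{From permutations to string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
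S.\ Merkulov has introduced a dg properad $\ST_d$ of ribbon graphs whose cohomology acts on the reduced equivariant homology of the free loop space of any simply connected closed $(3-d)$-dimensional manifold. He has also related it to involutive Lie bialgebras, to their homotopy version, and to E.\ Getzler's gravity operad. We give a short proof of these results. The action comes from one identity for restrictions of permutations. The same identity and one sign-reversing involution give all the relations for both kinds of Lie bialgebras. The gravity operad injects because associahedra are contractible. We also correct one assertion of the original paper: three of its four homotopy Lie bialgebra cocycles are exact, and all four become non-trivial when their symmetrization is reversed.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{\bf Introduction}

Let $M$ be a connected and simply connected closed oriented manifold, and let $\HL$ be the reduced equivariant homology of its free loop space. M.\ Chas and D.\ Sullivan constructed many operations on this space, among them an involutive Lie bialgebra structure \cite{CS1,CS2}. C.\ Westerland \cite{We} obtained an action of the gravity operad of E.\ Getzler \cite{Ge}. An algebraic construction of the Lie bialgebra from a Poincar\'e duality model of $M$ is due to X.\ Chen, F.\ Eshmatov and W.\ L.\ Gan \cite{CEG}, and it was identified with the geometric one by F.\ Naef and T.\ Willwacher \cite{NW}.

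\sip

S.\ Merkulov \cite{Me3} put these structures into a single properad. He starts with the chain gravity properad $\ChG_d$ of \cite{Me2}, which is spanned by ribbon graphs with labelled white vertices and unlabelled, at least trivalent, black ones. Call such a graph {\em bad}\, if it has a black vertex of valency $\geq 4$ or a boundary which meets no white vertex. The {\em chain string topology properad}\, $\ST_d$ is the quotient of $\ChG_d$ by the dg ideal generated by the bad graphs. Our purpose is to give a simple proof of the main theorem of \cite{Me3}.

\medskip

\noindent{\bf Theorem.} {\em The properad $\ChG_d$ acts canonically on the reduced cyclic Hochschild complex of every Poincar\'e duality algebra of degree $3-d$, and the action factors through $\ST_d$. Hence $H^\bu(\ST_d)$, and with it $\Grav_d=H^\bu(\ChG_d)$, acts on $\HL$ when $\dim M=3-d$. Moreover, for every $d\in\Z$ there is
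\begin{itemize}
\item[(i)] a morphism $i:\LoB_d\to\ST_d$ from the properad of involutive Lie bialgebras, which sends both generators to non-trivial cohomology classes and induces the Chas--Sullivan structure on $\HL$;
\item[(ii)] an injection $grav_d\to H^\bu(\ST_d)$ of the gravity operad;
\item[(iii)] a morphism $j:\HoLoB_{d-1}\to\ST_d$ from the properad of homotopy involutive Lie bialgebras, which sends four generators to non-zero cocycles and all the others to zero, and induces a non-trivial morphism $\HoLoB_{d-1}\to H^\bu(\ST_d)$.
\end{itemize}}

\medskip

It is also asserted in \cite{Me3} that all four cocycles in (iii) are non-trivial in cohomology. This assertion is false: we show in \S\ref{classes} that exactly one of them is. We prove there the corrected statement, namely that the same four graphs with the opposite symmetrization give four non-trivial classes.

\sip

The proof in \cite{Me3} uses the representation of ribbon graphs in cyclic words and the Lie bialgebra morphism from \cite{MW}, the theory of the twisting endofunctor from \cite{W}, and the main construction of the paper \cite{Me1} on ribbon hypergraphs. We take only definitions from these works. Two ideas replace them.
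\begin{itemize}
\item We describe an operation by inserting its {\em output}\, letters into the corners of the graph. Graphs are composed by the same rule, so the representation property says only that two successive insertions amount to one (Lemma \ref{insert}).
\item The morphisms $i$ and $j$ are the cases $r=2$ and $r=3$ of one sum $D_r$ over the symmetric group $\bS_r$. Its square is a sum over permutations of $2r$ points, and it changes sign when the two groups of $r$ points are interchanged (Proposition \ref{square}). No relation has to be checked separately.
\end{itemize}
For (ii) we have to add an argument. The trees used in \cite[\S 4.3]{Me3} lie in a single degree in each arity, so they represent the generators of the gravity operad but not all of its elements.

\sip

As in \cite{Me3}, we quote the results which identify cyclic words with loop space homology (\S\ref{loops}) and the cohomology of ribbon trees with the gravity operad (\S\ref{gravity}). None of them concerns $\ST_d$.

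\sip

Several ingredients are borrowed. The description of ribbon graphs by permutations is classical \cite{LZ}, and permutations were used for the Batalin--Vilkovisky operator on cyclic words by S.\ Barannikov \cite{Ba}. The operations in \S 3 are those of \cite{MW}, written in a dual form close to that of T.\ Tradler and M.\ Zeinalian \cite{TZ}. Their compatibility with the differential is proved by T.\ Willwacher's twisting argument \cite{W}. The reason why bad graphs act by zero is the one given in \cite{Me3}, and a similar quotient occurs in \cite{WW}. The idea of summing over all graphs with one hyperedge comes from \cite{Me1}. Contraction of associahedra is the standard passage from trees to cacti \cite{KS}; for cacti as a model of the gravity operad see \cite{RS}.

\subsection{Notation}
The ground field $\K$ has characteristic zero, and $\K=\mathbb{R}$ in statements about manifolds. Differentials have degree $+1$, so homology is non-positively graded. Tensor products are indexed by finite sets, and all signs follow from the Koszul rule.

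Permutations are composed from right to left and are extended to larger sets by the identity. If $\pi$ permutes a finite set containing $X$, then $\pi|_X$ is the permutation of $X$ obtained by erasing all other elements from the cycles of $\pi$. A cycle keeps its name under this operation even if it becomes empty. Restriction is transitive, and
\begin{equation}\label{res}
(\pi\tau)|_X=\pi|_X\,\tau \qquad\text{for every permutation $\tau$ of $X$.}
\end{equation}
Indeed, both sides send $x$ to the first element of $X$ in the sequence $\pi\tau(x),\pi^2\tau(x),\ldots$

\section{\bf A brief reminder on the chain gravity properad}

\subsection{Ribbon graphs and insertions}
A {\em ribbon graph}\, $\Ga=(H,\si,\tau)$ consists of a finite set $H$ of half-edges, a permutation $\si$ of $H$, and an involution $\tau$ of $H$ without fixed points. The cycles of $\si$, $\tau$ and $\si\tau$ are the vertices, the edges and the boundaries. The {\em corner}\, between $\si^{-1}(h)$ and $h$ lies on the boundary through $h$. We allow isolated vertices; such a vertex is an empty cycle of both $\si$ and $\si\tau$. Every vertex is white or black, and a boundary is called black if all its corners are at black vertices.

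Let $Y$ be a disjoint union of cyclically ordered finite sets $Y_b$, one for each boundary $b$, and let $\eta$ be the permutation with cycles $Y_b$. An {\em insertion}\, of $Y$ into $\Ga$ is a way to place the elements of each $Y_b$ in the corners of $b$ so that they follow each other along $b$ in the given cyclic order. It enlarges each vertex $v$ to a cyclically ordered set $\pi_v$. Thus an insertion is a permutation $\pi$ of $H\sqcup Y$ such that
$$
\pi|_H=\si,\qquad (\pi\tau)|_Y=\eta,
$$
where the cycle of $\pi\tau$ which extends $b$ is required to restrict to $Y_b$.

Suppose that the white vertices of $\Ga_1$ are matched bijectively with the boundaries of $\Ga_2$. For each black vertex of $\Ga_1$ adjoin an isolated black vertex to $\Ga_2$, so that all vertices of $\Ga_1$ are matched. The composition of \cite{MW,Me2} is the sum
$$
\Ga_1\circ\Ga_2=\sum_\pi\, (H_1\sqcup H_2,\ \pi,\ \tau_2\tau_1)
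$$
over all insertions $\pi$ of $(H_1,\si_1)$ into $\Ga_2$. By (\ref{res}) we have $(\pi\tau_2\tau_1)|_{H_1}=\si_1\tau_1$, so the boundaries of each term correspond to those of $\Ga_1$. A composition along a partial matching is reduced to this one by adjoining isolated white vertices, which are the identity operations.

\subsubsection{\bf Lemma}\label{insert}
{\em To give a term of $\Ga_1\circ\Ga_2$ and an insertion of $Y$ into it is the same as to give an insertion of $Y$ into $\Ga_1$ and an insertion of the enlarged vertices of $\Ga_1$ into $\Ga_2$. Both procedures enlarge the vertices of $\Ga_2$ in the same way.}

\begin{proof}
Consider the permutations $\pi$ of $H_1\sqcup H_2\sqcup Y$ such that
$$
\pi|_{H_2}=\si_2,\qquad (\pi\tau_2)|_{H_1}=\si_1,\qquad (\pi\tau_2\tau_1)|_Y=\eta,
$$
with the cycles matched as prescribed. By (\ref{res}), the first two equations say that $\pi|_{H_1\sqcup H_2}$ defines a term of $\Ga_1\circ\Ga_2$, and the third says that $\pi$ is an insertion of $Y$ into this term. Again by (\ref{res}), the last two equations say that $\pi_1=(\pi\tau_2)|_{H_1\sqcup Y}$ is an insertion of $Y$ into $\Ga_1$, and the first says that $\pi$ is an insertion of $(H_1\sqcup Y,\pi_1)$ into $\Ga_2$.
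\end{proof}

\subsection{The chain gravity properad}
We recall the definitions from \cite{Me2}. Attach to each edge a line of degree $1-d$ on which reversal of the edge acts by $(-1)^d$, and to each black vertex a line of degree $d$. An {\em orientation}\, of a graph is a generator of the tensor product of these lines. The space $\twR_d(m,n)$ is spanned by the isomorphism classes of connected oriented ribbon graphs with $m$ labelled boundaries and $n$ labelled white vertices. Graphs depend linearly on their orientations, and orientations are multiplied under composition.

Let $\bu$ be the isolated black vertex, and let $\beta$ be the edge with two white ends. Put $e=\beta(\bu,-)$ and $f=\beta(\bu,\bu)$. The differential of the properad $\twR_d$ is
\begin{equation}\label{delta}
\delta\Ga=[e,\Ga]+\delta'\Ga .
\end{equation}
Here $[e,\Ga]$ is the sum of the compositions with $e$ at the boundaries of $\Ga$, minus $(-1)^{|\Ga|}$ times the sum of the compositions with $e$ at its white vertices. The derivation $\delta'$ sends $\bu$ to $-\frac12 f$ and vanishes on graphs without black vertices.

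The dg sub-properad $\ChG_d$ is spanned by the graphs whose black vertices are at least trivalent. For such a graph the terms of (\ref{delta}) with a univalent or bivalent black vertex cancel in pairs. What remains is the sum over all ways to split a white vertex into a white and a black one, or a black vertex into two black ones, joined by a new edge, so that all black vertices are at least trivalent. In particular $\delta$ adds one black vertex and preserves the {\em type}\, $(m,n,a)$ of a graph, where $a$ is the genus.

\section{\bf From insertions to string topology}

\subsection{Representations in cyclic words}
Let $(W,\p)$ be a complex, and let $\Theta:W\ot W\to\K$ be a chain map of degree $1-d$ on which the transposition acts by $(-1)^d$. Summation over rotations identifies the space of non-empty cyclic words with
$$
C(W)=\bigoplus_{k\geq 1}\left(W^{\ot k}\right)^{\Z/k}.
$$
An element $\phi\in C(W)$ is thus a natural family of tensors $\phi(X)\in W^{\ot X}$, one for each non-empty cyclically ordered set $X$. In the same way an element of $C(W)^{\ot m}$ is given by its values on $m$-tuples $Y$ of such sets.

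Fix $\ga\in C(W)$ of degree $d$. For $\Ga\in\twR_d(m,n)$ define
\begin{equation}\label{rho}
\rho(\Ga)(\phi_1,\ldots,\phi_n)(Y)=\sum_{\pi}\ \Theta_\Ga\Big(\bigotimes_v\phi_v(\pi_v)\Big)\ \in W^{\ot Y}.
\end{equation}
The sum is over the insertions of $Y$ into $\Ga$, we put $\phi_v=\ga$ when $v$ is black, and $\Theta_\Ga$ contracts the two halves of every edge by $\Theta$. All the sets $\pi_v$ are non-empty because all the $Y_b$ are. Since $\Theta$ and $\ga$ have the degrees and symmetries of the lines attached to edges and black vertices, the orientation of $\Ga$ fixes the sign.

In terms of words, (\ref{rho}) chooses letters of the inputs for the half-edges, contracts them, and reads the remaining letters along the boundaries. In particular the edge $\beta$ gives the usual bracket $[\ ,\ ]$, which joins two words, and the loop at a white vertex gives the usual cobracket, which cuts one.

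\subsubsection{\bf Proposition}\label{rep}
{\em If $\p\ga+\frac12[\ga,\ga]=0$, then $\rho$ is a representation of the dg properad $\twR_d$, and hence of $\ChG_d$, in $C(W)$ with the twisted differential $\p_\ga=\p+[\ga,-]$.}

\begin{proof}
By Lemma \ref{insert}, the sums which define $\rho(\Ga_1\circ\Ga_2)$ and $\rho(\Ga_1)\circ\rho(\Ga_2)$ have the same terms. Since $\Theta$ is a chain map, $[\p,\rho(\Ga)]$ is obtained by letting $\p$ act on the copies of $\ga$ in (\ref{rho}). As $\p\ga=-\frac12\rho(f)$, it equals $\rho(\delta'\Ga)$. Finally $[\ga,-]=\rho(e)$, so that $[\p_\ga,\rho(\Ga)]=\rho(\delta'\Ga+[e,\Ga])=\rho(\delta\Ga)$.
\end{proof}

This includes the action on the cyclic Hochschild complex of a cyclic $A_\infty$ algebra $V$, whose structure is such an element $\ga$ for $W=V^*[-1]$. If $\ga$ has infinitely many components, one completes with respect to the length of words; each sum (\ref{rho}) remains finite.

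\subsection{Poincar\'e duality algebras}
A {\em Poincar\'e duality algebra}\, of degree $3-d$ is a finite-dimensional dg commutative algebra $A=\K\oplus\bar A$, with $\bar A$ positively graded, together with a chain map $\fo:A\to\K$ of degree $d-3$ such that the pairing $\fo(ab)$ is non-degenerate. Write $sa$ for the element of $A[1]$ corresponding to $a$, and put
$$
\omega(sa,sb)=(-1)^{|a|}\fo(ab),\qquad \mu(sa,sb)=(-1)^{|a|}s(ab),\qquad \ga=\omega(\mu(-,-),-).
$$
The form $\omega$ is graded skew-symmetric, and $\ga(sa,sb,sc)=(-1)^{|b|}\fo(abc)$ is cyclically invariant of degree $d$. Let $W=A^*[-1]$ and let $\Theta$ be the inverse of $\omega$. It has degree $1-d$ and symmetry $(-1)^d$. The elements of $C(W)$ are the cyclically invariant multilinear functions on $A[1]$.

In the formula (\ref{rho}) for $[\ga,\phi]$ the black vertex must receive two consecutive arguments, and the edge passes their product $\mu$ to $\phi$. So $[\ga,-]$ is the Hochschild coboundary. Associativity gives $[\ga,\ga]=0$, and the Leibniz rule together with $\fo\p=0$ gives $\p\ga=0$. Hence Proposition \ref{rep} applies.

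The {\em reduced cyclic Hochschild complex}\, $\overline{Cyc}(\bar A^*[-1])\subset C(W)$ consists of the functions which vanish as soon as one argument is $s1$. It is a subcomplex, because the two terms of the Hochschild coboundary in which a unit is multiplied by one of its neighbours cancel.

\subsubsection{\bf Theorem}\label{PD}
{\em The action of $\ChG_d$ preserves $\overline{Cyc}(\bar A^*[-1])$, and every bad graph acts by zero.}

\begin{proof}
The function $\ga$ has exactly three arguments. In a non-zero term of (\ref{rho}) every black vertex is therefore trivalent and receives no element of $Y$. For a bad graph there is no such term, since no $Y_b$ is empty. For any graph, every element of $Y$ is an argument of one of $\phi_1,\ldots,\phi_n$, so the output is reduced when the inputs are.
\end{proof}

\subsection{Free loop spaces}\label{loops}
We quote three facts about a connected and simply connected closed oriented manifold $M$ of dimension $3-d$.
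\begin{itemize}
\item[(a)] Its de Rham algebra is quasi-isomorphic to a Poincar\'e duality algebra $A$ of degree $3-d$ with $A^1=0$ \cite{LS}.
\item[(b)] For such a model, $\HL\simeq H^\bu(\overline{Cyc}(\bar A^*[-1]),\p_\ga)$; see \cite{J,CEG} and \cite[Theorem 1.1]{NW}.
\item[(c)] This isomorphism takes the string bracket and cobracket to the bracket and cobracket of cyclic words \cite[\S 1.1]{NW}.
\end{itemize}
As in \cite{Me3}, operations on $\HL$ are defined through a chosen model $A$.

\section{\bf String topology properad}

\subsection{The quotient and its action}\label{quot}
The span $I$ of the bad graphs is an ideal. Indeed, a composition never lowers the valency of a black vertex, and a black boundary survives unless a half-edge is inserted into it, which creates a black vertex of valency $\geq4$. Hence $\ST_d=\ChG_d/(I+\delta I)$. By Theorem \ref{PD} the chain map $\rho$ vanishes on $I$, and so on $\delta I$. Together with (a) and (b) this proves the first part of the main theorem.

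\subsubsection{\bf Corollary}
{\em The dg properad $\ST_d$ acts on $\overline{Cyc}(\bar A^*[-1])$ for every Poincar\'e duality algebra $A$ of degree $3-d$, and $H^\bu(\ST_d)$ acts on $\HL$ when $\dim M=3-d$.}

\medskip

We record three consequences of the definition.
\begin{itemize}
\item The properad $\ST_d$ is graded by the number of black vertices. Elements of $\delta I$ have at least two of them, so among graphs with at most one black vertex the only new relation is that bad graphs vanish.
\item A graph with a loop at a black vertex is bad, since at a trivalent vertex the loop encloses a black boundary.
\item In $\ST_d$ the differential is a sum of {\em pinchings}, one for each corner of each white vertex of valency $\geq2$. A pinching moves the two half-edges next to the corner to a new black vertex, and joins that vertex to the white one by a new edge.
\end{itemize}

\subsection{$H^\bu(\ST_d)$ and involutive Lie bialgebras}
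Fix $c\in\Z$ and a line $L$ of degree $c$. A {\em marking}\, of a graph is a linear map
$$
L^{\ot\{\text{white vertices}\}}\lon L^{\ot\{\text{boundaries}\}}.
$$
Unlabelled marked graphs span the space
$$
\cS_c=\bigoplus_{m,n\geq1}\Big(\ST_d(m,n)\ot\mathrm{Hom}(L^{\ot n},L^{\ot m})\Big)_{\bS_m\times\bS_n}.
$$
Summation over all labellings identifies $\cS_c$ with the direct summand of the complex $\ST_d$ whose elements are symmetric (for $c$ even) or skew-symmetric (for $c$ odd) in their white vertices and in their boundaries. For marked graphs $x$ and $y$, let $x\star y$ be the sum of their compositions along all non-empty partial matchings of the white vertices of $x$ with the boundaries of $y$. The markings are composed as well.

The dg properad $\HoLoB_c$ of \cite{CMW} is free on generators of degree $1-c(m+n+2a-2)$, one for each type $(m,n,a)$ with $m,n\geq1$, $a\geq0$ and $m+n+a\geq3$. When all legs are tensored with $L$, the generators become symmetric, and the differential of a generator becomes the sum of all connected two-vertex graphs of its type, with the usual symmetry factors. Hence an element $D\in\cS_c$ whose components have these degrees defines a morphism $\HoLoB_c\to\ST_d$ provided that
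\begin{equation}\label{MC}
D\star D=0,\qquad \delta D=0.
\end{equation}
If $D$ has components of types $(1,2,0)$ and $(2,1,0)$ only, then the four components of $D\star D=0$ are the defining relations of $\LoB_c$: the Jacobi and co-Jacobi identities, the compatibility relation and involutivity.

\sip

The solutions of (\ref{MC}) will be marked by the following rule. For a permutation $\pi$ put $L(\pi)=L^{\ot\{\text{cycles of }\pi\}}$. If $x$ and $y$ lie in different cycles $C_x$ and $C_y$ of $\pi$, then these are joined into one cycle $C$ of $\pi\cdot(xy)$. We define
$$
T_{xy}:L(\pi)\lon L(\pi\cdot(xy)),\qquad C_x\ot C_y\ot R\longmapsto C\ot R,
$$
where a cycle stands for the corresponding copy of a fixed generator of $L$, and $R$ is the product of the other cycles. If $x$ and $y$ lie in the same cycle of $\pi$, then they lie in different cycles of $\pi\cdot(xy)$, and we define $T_{xy}$ by the condition $T_{xy}^2=1$.

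\subsubsection{\bf Lemma}\label{sign}
{\em If $x,y,z,w$ are distinct, then $T_{xy}T_{zw}=(-1)^c\,T_{zw}T_{xy}$.}

\begin{proof}
For $c$ even there are no signs, so let $c$ be odd. Then $L(\pi)$ is the top exterior power of the space $F(\pi)$ of $\pi$-invariant functions, which has the indicator functions of the cycles as a basis. Consider the linear forms $\lambda(g)=g(x)-g(y)$ and $\nu(g)=g(z)-g(w)$. Whenever $T_{xy}$ joins two cycles it is contraction with $\lambda$, and its target is the top exterior power of $\ker\lambda\subset F(\pi)$. The same holds for $T_{zw}$ and $\nu$.

Since the maps $T$ are involutions, it is enough to check the identity on one of the four permutations $\pi$, $\pi\cdot(xy)$, $\pi\cdot(zw)$ and $\pi'=\pi\cdot(xy)(zw)$. We may therefore assume that $\pi$ has the most cycles, so that $\lambda$ and $\nu$ are non-zero on $F(\pi)$. If they are independent, then both composites are double contractions, and these anticommute.

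Otherwise we may assume that $\lambda=\nu$ on $F(\pi)$, because $T_{wz}=-T_{zw}$. Then $\pi$ has two cycles $(x\,P\,z\,Q)(y\,R\,w\,S)$, where capitals denote strings, and in $\pi'$ they are replaced by $(x\,R\,w\,Q)(y\,P\,z\,S)$. Hence $\lambda=-\nu$ on $F(\pi')$. Each composite is a contraction on $F(\pi)$ followed by the inverse of a contraction on $F(\pi')$. The first steps agree and the second steps are opposite.
\end{proof}

A {\em star}\, with $r=2$ ends is an edge with half-edges $1,2$. A star with $r=3$ ends is a black vertex with three edges whose free half-edges are $1,2,3$, in this cyclic order. Fix an orientation $o$ of the star and put $t=(1\ldots r)$. For $\si\in\bS_r$ let $\Ga_\si$ be the graph obtained by collecting the ends into white vertices according to the cycles of $\si$. Its boundaries correspond to the cycles of $\si t$, so it is not bad. Since $(123)=(12)(23)$, it has the marking $T:L(\si)\to L(\si t)$ given by $T=T_{12}$ for $r=2$ and by $T=T_{23}T_{12}$ for $r=3$. Put
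$$
D_r=\sum_{\si\in\bS_r}(\Ga_\si,\,o,\,T)\ \in\cS_c .
$$

\subsubsection{\bf Proposition}\label{square}
{\em One has $D_2\star D_2=0$ for $c=d$, and $D_3\star D_3=0$ for every $c$.}

\begin{proof}
Denote by $X,t,o,T$ the set of ends, the cycle, the orientation and the marking of the star in the left factor, and by $X',t',o',T'$ those in the right factor. A term of $D_r\star D_r$ is given by permutations $\si_1$ of $X$ and $\si_2$ of $X'$, a non-empty matching, and an insertion. If the insertion uses a black corner, the term is bad. Otherwise the term consists of the two stars with their ends collected into white vertices by a permutation $\si$ of $X\sqcup X'$. Conversely, $\si$ determines all the data:
$$
\si_2=\si|_{X'},\qquad \si_1=(\si t')|_X,
$$
and the matched pairs correspond to the cycles of $\si t'$ which meet both $X$ and $X'$. Hence every $\si$ with $\si(X)\neq X$ occurs exactly once.

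The rule defining $T_{xy}$ involves only the cycles through $x$ and $y$, so by (\ref{res}) it is compatible with restriction. The composite marking is therefore $TT':L(\si)\to L(\si t')\to L(\si t't)$, and
$$
D_r\star D_r=\pm\sum_{\si(X)\neq X}(\Ga_\si,\ o\ot o',\ TT')
$$
with one overall Koszul sign. Interchanging the names of the two stars only reindexes this sum, but it replaces $o\ot o'$ by $o'\ot o$ and $TT'$ by $T'T$. By Lemma \ref{sign}, these replacements give the factors $(-1)^{1-d}$ and $(-1)^c$ when $r=2$. When $r=3$ they give $(-1)^{3-2d}$ and $(-1)^{4c}$. In both cases the sum equals its negative.
\end{proof}

Take $c=d$. The element $D_2$ is the sum of the edge and the loop, both of degree $1-d$. The edge has no corner to pinch, and pinching the loop gives a loop at a black vertex. Thus $\delta D_2=0$, and the edge and the loop define a morphism
$$
i:\LoB_d\lon\ST_d.
$$
They are non-zero, and they are not exact because they have no black vertex. They act as the bracket and cobracket of cyclic words, so (c) completes the proof of (i).

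\subsection{The gravity operad inside $H^\bu(\ST_d)$}\label{gravity}
The graphs of types $(1,n,0)$ are the ribbon trees. They span a dg sub-operad of $\ChG_d$, and by a theorem of B.\ Ward its cohomology is the degree shifted gravity operad $grav_d$ (see Theorem C and its corollaries in \cite{Wa}). This defines the inclusion $grav_d\subset\Grav_d$ of \cite{Me2}. As the complex $\ST_d$ is a direct sum over types, (ii) follows from the next statement, which also identifies the image of $grav_d$.

\subsubsection{\bf Lemma}
{\em The projection $\ChG_d\to\ST_d$ is a quasi-isomorphism in type $(1,n,0)$ for every $n\geq2$.}

\begin{proof}
Define the excess $p$ of a tree as the sum of $(\text{valency}-3)$ over its black vertices, and let $C_p$ be spanned by the trees of excess $p$. The only boundary of a tree meets all its vertices, so the bad trees are those with $p\geq1$. Write $\delta=\delta_\bu+\delta_\circ$ according to the colour of the vertex which is split. The summand $\delta_\bu$ lowers $p$ by one and preserves the number $q$ of half-edges at white vertices. The summand $\delta_\circ$ lowers $q$ and does not lower $p$. The kernel of the projection is therefore
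$$
J=\delta_\bu C_1\oplus C_1\oplus C_2\oplus\cdots .
$$
Using the finite filtration by $q$, we see that $J$ is acyclic if the complex $(\bigoplus_p C_p,\delta_\bu)$ is exact at every $p\geq1$.

This complex splits according to the tree obtained by contracting all edges between black vertices. The trees in one summand are obtained from a fixed tree by expanding each black vertex into a planar tree. They have no automorphisms, since their leaves are labelled. They are the faces of a product of associahedra, $p$ is the dimension of a face, and $\delta_\bu$ sends a face to a signed sum of its facets. Since $\delta_\bu^2=0$, the summand is the cellular chain complex of this polytope with coefficients in a local system of rank one. A polytope is contractible, so its homology vanishes for $p\geq1$.
\end{proof}

\subsection{$H^\bu(\ST_d)$ and homotopy involutive Lie bialgebras}
The element $D_3$ involves four graphs, all of degree $3-2d$. They are the four graphs of \cite[\S 4.4]{Me3}:
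$$
\begin{array}{c|cccc}
\si & \mathrm{id} & (132) & (12),\ (13),\ (23) & (123)\\ \hline
\text{type of }\Ga_\si & (1,3,0) & (3,1,0) & (2,2,0) & (1,1,1)
\end{array}
$$
Their automorphism groups have odd order, and each of them occurs in $D_3$ an odd number of times with coefficients $\pm1$. So all four components of $D_3$ are non-zero, for either parity of $c$.

\subsubsection{\bf Lemma}\label{cocycle}
{\em One has $\delta D_3=0$ for every $c$.}

\begin{proof}
A pinching of $\Ga_\si$ has two black vertices joined by two edges $\{p,p'\}$ and $\{q,q'\}$. Each of them has a third half-edge, $l$ or $l'$, whose edge leads to a white vertex. If the black vertices are $(p\,l\,q)$ and $(q'\,l'\,p')$, then $(p\,q')$ is a black boundary and the graph is bad.

Otherwise they are $(p\,l\,q)$ and $(p'\,l'\,q')$, and the exchange of primed and unprimed half-edges extends to an automorphism. It exchanges the black vertices, reverses both edges between them, and exchanges the other two edges. So it acts on the orientation by $(-1)^d(-1)^{2d}(-1)^{1-d}=-1$. The graph has either one white vertex and one boundary, or two of each, and in the second case both pairs are exchanged. Thus the marking is preserved, and the marked graph is zero.
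\end{proof}

For $c=d-1$ the generators of $\HoLoB_c$ of the four types above have degree $1-2c=3-2d$. By Proposition \ref{square} and Lemma \ref{cocycle}, $D_3$ defines a morphism
$$
j:\HoLoB_{d-1}\lon\ST_d .
$$
Since all generators go to cocycles, it induces a morphism to $H^\bu(\ST_d)$. The next statement completes the proof of (iii) and contains the correction announced in the introduction.

\subsubsection{\bf Proposition}\label{classes}
{\em For $c=d-1$ the component of $D_3$ of type $(1,1,1)$ is non-trivial in $H^\bu(\ST_d)$, and the other three components are exact. For $c=d$ all four components are non-trivial.}

\begin{proof}
A primitive of a component can be chosen in $\cS_c$, of the same type, and without black vertices. It then consists of graphs with two edges, say $\tau=(12)(34)$. There are five such connected graphs:
$$
\begin{array}{l|c|c|c}
\text{graph} & \text{vertices} & \text{type} & \text{generators of the automorphism group}\\ \hline
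\text{path} & (13)(2)(4) & (1,3,0) & (13)(24)\\
\text{figure eight} & (1234) & (3,1,0) & (13)(24)\\
\text{bigon} & (13)(24) & (2,2,0) & (13)(24),\ (14)(23)\\
\text{loop with a tail} & (123)(4) & (2,2,0) & \text{none}\\
\text{crossed loops} & (1324) & (1,1,1) & (1324)
\end{array}
$$
The loop with a tail is a composition of the edge with the loop, hence a cocycle. The automorphism of the crossed loops exchanges the edges and reverses one of them, so this graph is zero. It follows that the component of type $(1,1,1)$ is never exact.

Each automorphism listed in the first three rows exchanges the two edges and reverses an even number of them. It acts as a transposition on exactly one of the sets of white vertices and of boundaries, and trivially on the other. So it acts on the marked graph by $(-1)^{1-d+c}$. For $c=d$ these three graphs vanish in $\cS_c$, and no component of $D_3$ is exact.

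For $c=d-1$ the automorphisms act by $+1$. The corners whose pinchings are not bad are the two at the middle vertex of the path, the two outer corners of the figure eight, and the four corners of the bigon. In each case they form one orbit of the automorphism group, so they contribute equal terms. The differential of each of these graphs is therefore a non-zero multiple of the graph $\Ga_\si$ of the same type.
\end{proof}

The symmetrization used in \cite{Me3} is the one with $c=d-1$. The four non-trivial classes with $c=d$ also satisfy (\ref{MC}). They define a morphism $\HoLoB_d\to H^\bu(\ST_d)$ of $\Z/2$-graded properads, which raises the degrees of the four generators by $2$.

\subsubsection{\bf Example}
Let $M=S^3\times S^3$, so that $d=-3$, and let $A=H^\bu(M)$. The space $\bar A^*[-1]$ has a basis $x,y,z$ in degrees $-2,-2,-5$. The cyclic words $x$, $y$, $xx$ and $z$ are cocycles, and $x$ is not exact for degree reasons. The bracket $[xx,y]$ is a non-zero multiple of $x$, so the action on $\HL$ is non-trivial. The labelled graph $\Ga_{\mathrm{id}}$ of type $(1,3,0)$ also sends $(xx,y,z)$ to a non-zero multiple of $x$. This value changes sign when the two even arguments $xx$ and $y$ are exchanged, because the generators of $A$ anticommute. On these arguments the symmetrized operation ($c=d-1$) vanishes and the skew-symmetrized one ($c=d$) does not, in agreement with Proposition \ref{classes}.

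\end{document}
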